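\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cy}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}
\title[Interacting spatial permutations with diverging cycle weights]
{Interacting spatial permutations\\ with diverging cycle weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interchange process on a $d$-dimensional torus with $n$ sites and
rates at least $\beta|x-y|^{-d-\alpha}$, where $0<\alpha<d$, and give every cycle
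of length $m$ a weight $\theta_m\ge1$. The weights are nondecreasing and may grow
like a small power of $m$. We prove that for large $\beta$ most sites lie on long
cycles, and that for every $\beta$ the long cycles follow the same limit laws as
in the model without geometry. For logarithmic weights there are thus long cycles
of positive density but no macroscopic ones. Their lengths have order
$n/\log^k n$ and an exponential distribution, and their Young diagram has a limit
shape. Polynomial weights lead to gamma distributions, and bounded weights to the
Poisson--Dirichlet distribution. The proofs use no generating functions. They rest
on a random selection of cycles whose lengths are almost stationary under
splitting and merging.
\end{abstract}

\keywords{random permutations, cycle weights, interchange process, long cycles,
limit shape, Poisson--Dirichlet distribution}
\subjclass{60K35, 60C05, 60F05, 82B26}

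\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a set of $n$ sites. If $\sigma$ is a permutation of $V$, we write
$C_m=C_m(\sigma)$ for the number of its cycles with $m$ elements, so that
$\sum_m mC_m=n$. The geometry of $V$ is described by rates $J_{xy}=J_{yx}\ge0$.
Let $\omega$ be a Poisson process of \emph{points} $e=(\{x,y\},t)$, where
$x\neq y$ are sites and $t\in(0,1)$ is a time, with intensity
$\lambda(de)=J_{xy}\,dt$, and let $\Pb_J$ be its law. One particle starts at each
site, and at a point $(\{x,y\},t)$ the particles at $x$ and $y$ change places. We
denote by $\sigma_t(x)$ the position at time $t$ of the particle that started at
$x$, and put $\sigma:=\sigma_1$. This paper is about the following measure.

\begin{definition}
\label{def:measure}
For a sequence $\Theta=(\theta_m)_{m\ge1}$ of positive numbers, the interchange
process with cycle weights $\Theta$ is the probability measure
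\begin{equation}
\label{eq:measure}
 \Pb_{J,\Theta}(d\omega):=\frac1Z\prod_{m=1}^n\theta_m^{C_m(\sigma)}\,\Pb_J(d\omega),
\end{equation}
where $Z=Z(J,\Theta)$ normalises the total mass.
\end{definition}

The choice $\theta_m\equiv1$ gives the ordinary interchange process. The choice
$\theta_m\equiv2$ gives T\'oth's representation \cite{To93} of the quantum
Heisenberg ferromagnet, which is a lattice Bose gas with a hard core. If all rates
tend to infinity, the geometry disappears and the law of $\sigma$ tends to the
measure $\Pb_\Theta[\sigma]\propto\prod_m\theta_m^{C_m}$ on the symmetric group.

The measure $\Pb_\Theta$ has been studied as a simple model for the cycles of a
Bose gas, see \cite{BeUeVe11,ErUe14}, and its behaviour is known for many weights.
If $\theta_m\to\theta\in(0,\infty)$, the longest cycles have order $n$ and follow
the Poisson--Dirichlet distribution $\PD(\theta)$. If $\theta_m$ grows like a
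power of $m$, a typical cycle is much shorter, its length has a gamma
distribution, and the Young diagram has a limit shape
\cite{ErUe14,CiZe15,DeMo15}. Robles and Zeindler \cite{RoZe18} asked whether
cycles of order $n$ survive when the weights diverge slowly. For
$\theta_m=\log^km$ they showed that they do not. They found the exponential
distribution on the scale $n/\log^kn$ and, for $k\ge3$, the limit shape
$\int_x^\infty y^{-1}e^{-y}\,dy$.

These results rely on the product form of $\Pb_\Theta$. The spatial models derived
from the ideal Bose gas \cite{BeUe11,BoZe15,ElPe19} still have such a form, but it
is lost as soon as the particles interact. For interacting models, the results we
know concern constant weights. On the complete graph, Schramm \cite{Sc05} proved
the $\PD(1)$ limit for $\theta_m\equiv1$, and Bj\"ornberg \cite{Bj15} found
macroscopic cycles for $\theta_m\equiv\theta>1$. The Hamming graph is treated in
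\cite{AdKoMi21}, and a class of reflection positive loop models in
\cite{QuTa23}. For nearest neighbour rates, $\theta_m\equiv1$ and large times,
Elboim and Sly \cite{ElSl22} obtained infinite cycles in dimensions $d\ge5$.
Klippel \cite{Kl26}, building on recent work on the Heisenberg ferromagnet,
extended this to $d\ge3$ and proved the $\PD(1)$ limit on the torus. A
Poisson--Dirichlet limit in the whole ordered phase was predicted by Goldschmidt,
Ueltschi and Windridge \cite{GoUeWi11}.

Our motivation is the question that this leaves open. Does $\Pb_\Theta$ describe
the long cycles of an interacting spatial system when the weights diverge? We show
that it does if the rates have a polynomial tail. The main example is the torus
$V=(\Z/L\Z)^d$, $d\ge1$, with
\begin{equation}
\label{eq:torus}
 J_{xy}\ge\beta\,|x-y|^{-d-\alpha}\quad\text{for some }0<\alpha<d.
\end{equation}
Here $\beta$ is an inverse temperature and does not depend on $n=L^d$. When
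equality holds, the condition $\alpha<d$ is equivalent to transience of the
underlying random walk for $d\le2$, and it allows jumps of finite variance for
$d\ge3$.

Consider first the weights $\theta_m=\max\{1,\log^km\}$ with $k>0$. Call a cycle
long if its length exceeds a slowly growing threshold $K_n$, and let $N$ be the
number of sites on long cycles. We show that $N\ge(1-C\beta^{-1/6})n$ with
probability tending to one if $\beta$ is large, and that there are no cycles of
order $n$ for any $\beta$, see Theorem~\ref{thm:scale}. Moreover, for all
$\beta>0$ and $x>0$,
\begin{equation}
\label{eq:intro}
 \frac1n\sum_{K_n<m\le xN/\log^kn}mC_m-\frac Nn\,(1-e^{-x})\longrightarrow0
 \quad\text{in probability},
\end{equation}
and the long cycles have the limit shape of \cite{RoZe18} whenever their density
is positive, see Corollary~\ref{cor:shape}. The geometry, the temperature and the
interaction therefore enter only through the number $N$.

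The same holds for all nondecreasing unbounded weights $\theta_m\ge1$ that satisfy
the growth condition in Section~\ref{sec:assumptions}. In
Theorem~\ref{thm:main} we prove that the sites on long cycles are distributed
among the lengths $m$ according to $\theta_me^{-m/n^*}$, where $n^*$ solves the
saddle point equation $\sum_m\theta_me^{-m/n^*}=N$ of the non-spatial model with
$N$ elements. Finally, if the weights increase to a finite limit $\theta$, the
long cycles are macroscopic and follow $\PD(\theta)$ at every temperature, see
Theorem~\ref{thm:PD}.

There are three restrictions. Nearest neighbour rates are not covered. Weights
below $1$ are not covered either, which is why $\log^km$ was modified above at
$m=1,2$. Lastly, we do not prove that $N/n$ converges, and the limit theorems are
stated in terms of this random density.

The idea of the proof is to colour each cycle of length $m$ red with probability
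$1/\theta_m$. The red cycles form an unweighted interchange process in a random
environment. We show in Theorem~\ref{thm:tool} that their lengths are almost
stationary under splitting and merging, whatever this environment is. On
intermediate scales this forces the cycles to be rare. On the largest scale, for
diverging weights, only a vanishing proportion of the cycles is red, and the red
cycles are a sparse sample of all long cycles. Stationarity then becomes a closed
equation for the empirical distribution of the lengths, which we solve.

Several ingredients are borrowed. The colouring goes back to Bollob\'as, Grimmett
and Janson \cite{BoGrJa96} and was applied to cycles of constant weight in
\cite{Bj15}. Theorem~\ref{thm:tool} adapts to cycles the fluctuation argument of
Aizenman, Kesten and Newman \cite{AiKeNe87}, which Hutchcroft \cite{Hu21} used to
bound cluster sizes in long-range percolation. The observation that a
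transposition rarely splits off a short cycle is taken from \cite{Sc05,Be11}. The
fact that one additional Poisson point hardly changes the law, which we need in
Section~\ref{sec:PD}, is also used in \cite{Kl26}.

\section{Colourings and approximate stationarity}
\label{sec:tools}

Section~\ref{sec:colour} introduces the colouring and the identity on which all
our computations are based. In Section~\ref{sec:stationarity} we derive from it
our main tool, Theorem~\ref{thm:tool}. In this section we assume only that
$\theta_m\ge1$ for all $m$. Statements about points are meant for
$\lambda$-almost all points, so that no two times coincide.

\subsection{Red and blue cycles}
\label{sec:colour}

We write $|\cy|$ for the length of a cycle $\cy$ of $\sigma$, and $\ell_x$ for the
length of the cycle containing $x$. At time $t$ the cycle $\cy$ \emph{occupies}
the set $\sigma_t(\cy)$.

Adding a point $e=(\{y,z\},t)$ to $\omega$ replaces $\sigma$ by
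$\sigma\circ(y'\,z')$, where $y'=\sigma_t^{-1}(y)$ and $z'=\sigma_t^{-1}(z)$. If
$y$ and $z$ are occupied by different cycles, these cycles \emph{merge}. Otherwise
$z'=\sigma^j(y')$ for some $0<j<\ell$, where $\ell$ is the length of the common
cycle, and this cycle \emph{splits} into cycles of lengths $j$ and $\ell-j$.

Given $\omega$, colour the cycles independently, a cycle $\cy$ being red with
probability $1/\theta_{|\cy|}$ and blue otherwise. Let $R\subset V$ be the union
of the red cycles. From now on $\Pb$ and $\E$ refer to the joint law of
$(\omega,R)$, where $\omega$ has the law $\Pb_{J,\Theta}$. A point
$e=(\{y,z\},t)$, whether or not it belongs to $\omega$, is called \emph{red} if
$y,z\in\sigma_{t-}(R)$. For a function $F$ of $(\omega,R)$ we put
\[
 F^e:=F(\omega\cup\{e\},R),\qquad D_eF:=F^e-F.
\]

\begin{lemma}
\label{lem:mecke}
Adding a red point changes neither the blue cycles nor the set of red points. For
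every bounded measurable function $H(e)=H(e;\omega,R)$ we have
\begin{equation}
\label{eq:mecke}
 \E\Big[\sum_{e\in\omega,\ e\text{ red}}H(e)\Big]
 =\E\Big[\int_{e\text{ red}}H^e(e)\,\lambda(de)\Big].
\end{equation}
\end{lemma}

\begin{proof}
A red point exchanges two particles that started in $R$. Hence it does not affect
the paths of the other particles, nor the sets $\sigma_t(R)$. This proves the
first claim. The density of $(\omega,R)$ with respect to the product of $\Pb_J$
and the counting measure is
\[
 W=\frac1Z\,\one\{\sigma(R)=R\}\prod_{\cy\,:\,\cy\cap R=\emptyset}(\theta_{|\cy|}-1),
\]
so $W^e=W$ for red $e$. Whether $e$ is red depends only on $R$ and on the points
before $e$. The Mecke formula \cite[Theorem~4.1]{LaPe17} states that
$\E_J[\sum_{e\in\omega}h(e,\omega)]=\E_J[\int h(e,\omega\cup\{e\})\lambda(de)]$.
We apply it to $h=WH\one\{e\text{ red}\}$ and sum over $R$.
\end{proof}

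In the rest of the paper, all sums and integrals over points run over the red
points only.

\subsection{Approximate stationarity}
\label{sec:stationarity}

We call a function $G=G(\omega,R)$ \emph{$\delta$-stable}, where
$0\le\delta\le1$, if $0\le G\le1$ and $|D_eG|\le\delta$ for all red $e$. By
Lemma~\ref{lem:mecke}, every function of the blue cycles with values in $[0,1]$
is $0$-stable.

\begin{lemma}
\label{lem:parts}
Let $v(e)=v(e;\omega,R)\in[0,1]$ be defined for red $e$, and suppose that
$\int v\,d\lambda\le\Lambda$ for a constant $\Lambda$. Suppose further that for
all red $e,e'$
\begin{equation}
\label{eq:adapted}
 D_ev(e)=0\qquad\text{and}\qquad D_{e'}v(e)\cdot D_ev(e')=0 .
\end{equation}
If $G$ is $\delta$-stable and $F$ is bounded, then
\[
 \Big|\E\Big[G\int v(e)D_eF\,\lambda(de)\Big]\Big|
 \le\E[GF^2]^{1/2}\,\E\Big[G\int v\,d\lambda\Big]^{1/2}
 +4\sqrt\delta\,(1+\Lambda)\|F\|_\infty .
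\]
\end{lemma}

\begin{proof}
Put $I:=\sum_{e\in\omega}v(e)-\int v\,d\lambda$. By \eqref{eq:mecke} and the first
condition in \eqref{eq:adapted},
\begin{equation}
\label{eq:parts}
 \E[GFI]=\E\Big[\int v(e)D_e(GF)\,\lambda(de)\Big].
\end{equation}
Since $D_e(GF)=GD_eF+F^eD_eG$, the right-hand side differs from the expectation in
the lemma by at most $\delta\Lambda\|F\|_\infty$.

Next we expand $I^2$ and apply \eqref{eq:mecke} to each sum over points. This
gives
\begin{align*}
 \E[GI^2]=\E\int G^ev(e)^2\,\lambda(de)
 +\E\iint\Big(&G^{ee'}v^{e'}(e)v^e(e')-G^ev(e)v^e(e')\\
 &-G^{e'}v^{e'}(e)v(e')+Gv(e)v(e')\Big)\lambda(de)\lambda(de').
\end{align*}
If $G^e$, $G^{e'}$ and $G^{ee'}$ are replaced by $G$, the last integrand becomes
$G\,D_{e'}v(e)\,D_ev(e')=0$. To bound the cost of this replacement, note that the
double integrals of $v(e)v^e(e')$ and of $v^{e'}(e)v(e')$ are at most $\Lambda^2$.
By \eqref{eq:adapted}, the product $v^{e'}(e)v^e(e')$ always equals one of these
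two, so its integral is at most $2\Lambda^2$. Therefore
\[
 \E[GI^2]\le\E\Big[G\int v\,d\lambda\Big]+\delta(\Lambda+6\Lambda^2).
\]
The lemma follows from \eqref{eq:parts} and
$|\E[GFI]|\le\E[GF^2]^{1/2}\E[GI^2]^{1/2}$.
\end{proof}

We now choose $v$ by following a single cycle.

\begin{theorem}
\label{thm:tool}
Let $0\le\kappa_{yz}\le J_{yz}$ be symmetric rates with
$\sum_z\kappa_{yz}\le\eps$ for all $y$, and put $\kappa(de):=\kappa_{yz}\,dt$. Let
$T\in\N$, let $\psi:\{1,\dots,n\}\to\R$ be constant on $\{\ell:\ell>T\}$, and put
$\Phi:=\sum_{x\in R}\psi(\ell_x)$. Then, for every $\delta$-stable $G$,
\begin{align}
\label{eq:tool}
 \Big|\E\Big[G\int D_e\Phi\,\kappa(de)\Big]\Big|
 \le{}&\sqrt\eps\ \E\Big[G\sum_{x\in R}\psi(\ell_x)^2\Big]^{1/2}
 \E\Big[G\sum_{x\in R}\min\{\ell_x,T\}\Big]^{1/2}\\
 &+4n\sqrt\delta\,(1+\eps T)\|\psi\|_\infty .\nonumber
\end{align}
\end{theorem}

\begin{proof}
Fix $x\in V$ and define the path $X_{j+t}:=\sigma_t(\sigma^j(x))$ for integers
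$j\ge0$ and $0\le t<1$. It has period $\ell_x$. For $e=(\{y,z\},t)$, let $\tau_e$
be the smallest number of the form $j+t$ with $X_{(j+t)-}\in\{y,z\}$, and put
$\tau_e=\infty$ if there is none. Adding $e$ to $\omega$ does not change the path
before the time $\tau_e$. This has two consequences. First, adding $e'$ does not
change $\tau_e$ if $\tau_e\le\tau_{e'}$, and this includes the case $e'=e$.
Second, adding $e$ does not change $\psi(\ell_x)$ if $\tau_e>T$.

For red $e$ we set, with the convention $0/0=0$,
\[
 v(e):=\one\{x\in R\}\,\one\{\tau_e<T\}\,\kappa_{yz}/J_{yz},
 \qquad F:=\one\{x\in R\}\,\psi(\ell_x).
\]
The first consequence shows that $v$ satisfies \eqref{eq:adapted}. The second
shows that $\int v(e)D_eF\,\lambda(de)=\int D_eF\,\kappa(de)$. If $\tau_e$ is
finite, then $\tau_e<\ell_x$, and thus
\[
 \int v\,d\lambda\le\one\{x\in R\}\int_0^{\min\{\ell_x,T\}}\sum_z\kappa_{X_tz}\,dt
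 \le\eps\,\one\{x\in R\}\min\{\ell_x,T\}.
\]
We apply Lemma~\ref{lem:parts} with $\Lambda=\eps T$, sum over $x$ and use the
Cauchy--Schwarz inequality.
\end{proof}

With $f(\ell):=\ell\psi(\ell)$ we have $\Phi=\sum_{\cy\text{ red}}f(|\cy|)$. Put
\begin{equation}
\label{eq:Delta}
 \Delta(i,j):=f(i+j)-f(i)-f(j).
\end{equation}
Then $D_e\Phi=\Delta(i,j)$ if $e$ merges cycles of lengths $i$ and $j$, and
$D_e\Phi=-\Delta(i,j)$ if $e$ splits a cycle into cycles of these lengths.
Theorem~\ref{thm:tool} says that these two contributions almost cancel.

\section{Asymptotic statistics of cycles}
\label{sec:cycles}

In this section we use Theorem~\ref{thm:tool} to prove that long cycles exist and
to find the order of their lengths.

\subsection{Assumptions on the rates and the cycle weights}
\label{sec:assumptions}

The proofs use very little about the torus. We fix $0\le a<1$ and $\beta>0$ and
make the following assumptions.
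\begin{itemize}
\item[(A1)] For every real $s\in[1,n]$ there is a partition of $V$ into blocks $B$
with $|B|\ge s$ and
\[
 J_{xy}\ge\beta s^{-a}\,|B|^{-1}\quad\text{for all distinct }x,y\in B.
\]
\item[(A2)] We have $1\le\theta_1\le\theta_2\le\cdots$, and there are constants
$A\ge1$ and $\gamma$ with
\[
 \theta_{m'}\le A\Big(\frac{m'}m\Big)^{\gamma}\theta_m\quad\text{for }m\le m',
 \qquad 0\le\gamma<\gamma_0:=\frac{1-a}{2+a}.
\]
\end{itemize}
Limits $n\to\infty$ are taken along any sequence of pairs $(V,J)$ satisfying (A1),
with $a$, $\beta$ and $\Theta$ fixed. The letter $C$ without an index denotes
constants that depend only on $a,\gamma,A$ and $\theta_1$. Further dependence is
shown in brackets.

The rates \eqref{eq:torus}, with $|\cdot|$ the maximum distance on the torus,
satisfy (A1) with $a=\alpha/d$ and with $8^{-d}\beta$ in place of $\beta$. Indeed,
let $r=\lceil s^{1/d}\rceil$, cut $\Z/L\Z$ into intervals with lengths in
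$[r,2r)$, and take their products as blocks. Then $|B|\ge r^d\ge s$, and
$r\le2s^{1/d}$ gives
$J_{xy}\ge\beta(2r)^{-d-\alpha}\ge8^{-d}\beta s^{-\alpha/d}|B|^{-1}$ inside each
block. In this case $\gamma_0=(d-\alpha)/(2d+\alpha)$.

The complete graph with $J_{xy}\ge\beta/n$ satisfies (A1) with $a=0$. Since no
upper bound on the rates is required, all our results hold for the non-spatial
measure $\Pb_\Theta$ as well. By Potter's bounds, (A2) holds for every
nondecreasing sequence $\theta_m\ge1$ that varies regularly with index less than
$\gamma_0$. In particular it holds for $\max\{1,\log^km\}$, whatever $a$ is.

Let $b=b_n$ be the smallest integer with $b\theta_b\ge n$. For logarithmic weights
$b\sim n/\log^kn$. In general, (A2) gives
\begin{equation}
\label{eq:b}
 n\le b\theta_b\le Cn\qquad\text{and}\qquad n\le Cb^{1+\gamma}.
\end{equation}
It also gives, for all $\ell,T\in\N$,
\begin{equation}
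\label{eq:basic}
 \frac{\min\{1,\ell/T\}}{\theta_\ell}
 \le\frac{A}{\theta_T}\min\{1,\ell/T\}^{1-\gamma}\le\frac A{\theta_T}.
\end{equation}
Finally, we fix integers $K_n\to\infty$ with $K_n=o(b_n)$ and define
\begin{equation}
\label{eq:N}
 N:=\sum_{m>K_n}mC_m,\qquad\nu_n:=N/n.
\end{equation}

\subsection{Length of a typical cycle}
\label{sec:typical}

Let $L_1$ be the length of the cycle through a uniformly chosen site.

\begin{theorem}
\label{thm:scale}
Suppose that \textup{(A1)} and \textup{(A2)} hold. Then, for all $K\in\N$ and
$M\ge1$,
\begin{align}
 \Pb[K\le L_1\le b/M]&\le C\beta^{-1/(4+2a)}K^{-(\gamma_0-\gamma)/2}+CM^{-1/2},
 \label{eq:lower}\\
 \Pb[L_1>Mb]&\le C(1+\beta^{-1})M^{-1/2}.
 \label{eq:upper}
\end{align}
Furthermore, as $n\to\infty$,
\begin{equation}
\label{eq:density}
 \Pb\big[\nu_n\ge1-C\beta^{-1/(4+2a)}\big]\longrightarrow1.
\end{equation}
\end{theorem}

Thus, at every temperature, a typical cycle has either bounded length or length of
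order $b$. In particular, another choice of $K_n$ changes $\nu_n$ only by a term
that tends to zero in probability. If the weights are unbounded, then $b=o(n)$,
and \eqref{eq:upper} implies that the longest cycle has length $o(n)$ in
probability.

The theorem follows from two lemmas. The first concerns the density
\[
 \mu_m:=\frac1n\sum_{m\le j<2m}jC_j
\]
of the sites on cycles whose length is about $m$.

\begin{lemma}
\label{lem:intermediate}
There is a constant $C$ such that the numbers $r_m>0$ given by
\[
 r_m^2:=C\theta_m\Big(\frac mn+\big(\beta m^{1-a}\big)^{-1/(2+a)}\Big)
\]
satisfy $\E[\mu_m^2]\le r_m^2$ for all $m$. For fixed $m$ we also have
$(\mu_m-r_m)_+\to0$ in probability.
\end{lemma}

The second lemma concerns the scale $b$. We write $x_\cy:=|\cy|/b$ and introduce
the random measure
\begin{equation}
\label{eq:u}
 u_n:=\sum_\cy\frac{x_\cy}{\theta_{|\cy|}}\,\delta_{x_\cy}
\end{equation}
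on $(0,\infty)$, where the sum runs over all cycles. By \eqref{eq:b} and
\eqref{eq:basic},
\begin{equation}
\label{eq:umass}
 \int\min\{1,x\}\,u_n(dx)\le A,\qquad
 \int_{(0,h]}x\,u_n(dx)\le Ah^{1-\gamma}\quad(0<h\le1).
\end{equation}
For $p>0$ and $x\in b^{-1}\N$ we put
\[
 q_p(x):=1-e^{-px},\qquad
 S_p(x):=\frac1b\sum_{0<j<bx}q_p(j/b)\,q_p(x-j/b)\le x.
\]

\begin{lemma}
\label{lem:balance}
We have $\E\int x\,u_n(dx)\le C(1+\beta^{-1})$. Moreover, for fixed $p>0$ and
uniformly over all $0$-stable $G$,
\begin{equation}
\label{eq:balance}
 \E\bigg[G\Big(\sum_{\cy\ne\cy'\text{ red}}x_\cy q_p(x_\cy)\,x_{\cy'}q_p(x_{\cy'})
 -\sum_{\cy\text{ red}}x_\cy S_p(x_\cy)\Big)\bigg]\longrightarrow0,
\end{equation}
where the first sum runs over ordered pairs.
\end{lemma}

The lemmas are proved in Sections~\ref{sec:proof_intermediate}
and~\ref{sec:proof_balance}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
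For $m\le b$ we have $m\theta_m/n\le Cm/b$ by \eqref{eq:b}, and
$\theta_m\le Cm^\gamma$ by (A2). Hence
\begin{equation}
\label{eq:rm}
 \E[\mu_m]\le r_m\le C\sqrt{m/b}+C\beta^{-1/(4+2a)}m^{-(\gamma_0-\gamma)/2}.
\end{equation}
Summing over the numbers $m=2^iK\le b/M$ gives \eqref{eq:lower}. Next,
\[
 \Pb[L_1>Mb]=\frac bn\,\E\int_{(M,\infty)}\theta_{bx}\,u_n(dx)
 \le\frac{Ab\theta_b}{n}\,M^{\gamma-1}\,\E\int x\,u_n(dx).
\]
As $\gamma<1/2$, Lemma~\ref{lem:balance} yields \eqref{eq:upper}.

To prove \eqref{eq:density}, fix $j\in\N$. By the second part of
Lemma~\ref{lem:intermediate} and \eqref{eq:rm}, the density of the sites on cycles
shorter than $2^j$ is at most $C\beta^{-1/(4+2a)}$ plus a term that tends to zero
in probability, with $C$ independent of $j$. By \eqref{eq:lower}, the expected
density of the sites on cycles with lengths in $[2^j,K_n]$ tends to zero if we let
first $n$ and then $j$ tend to infinity. Doubling $C$ gives \eqref{eq:density}.
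\end{proof}

\begin{remark}
There are no long cycles if $\bar J:=\max_x\sum_yJ_{xy}$ is small, so the torus
with equality in \eqref{eq:torus} has a phase transition. To see this, regard the
points as edges of a graph on $V$, and put $w:=\sup_m\theta_m^{1/m}$. Condition on
the absence of edges between a set $U$ and its complement. Since $\theta_m\ge1$,
the probability that $U$ is a component is then at most
$w^{|U|}\,\Pb_J[U\text{ induces a connected graph}]$. A union bound over spanning
trees shows that the component of a given site has $j$ elements with probability
at most $w^j(e\bar J)^{j-1}$. Every cycle lies in one component.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:intermediate}}
\label{sec:proof_intermediate}

Let $s\in[1,n]$ and take the partition from (A1). Put $\eps:=\beta s^{-a}$, and
let $\kappa_{yz}:=\eps/|B|$ if $y\neq z$ lie in the same block $B$ and
$\kappa_{yz}:=0$ otherwise. We apply Theorem~\ref{thm:tool} with
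\[
 T:=4m,\qquad\psi(\ell):=\min\{1,\ell/T\},
\]
and with a $\delta$-stable function $G$ that depends on $\omega$ only. By
\eqref{eq:basic},
\begin{equation}
\label{eq:Phi}
 \E[\Phi\mid\omega]=\sum_\cy\frac{|\cy|\,\psi(|\cy|)}{\theta_{|\cy|}}
 \le\frac{An}{\theta_T}.
\end{equation}
The quantity \eqref{eq:Delta} can be written as
\begin{equation}
\label{eq:Delta2}
 \Delta(i,j)=i\big(\psi(i+j)-\psi(i)\big)+j\big(\psi(i+j)-\psi(j)\big)\ge0.
\end{equation}

We begin with the points that split a cycle. From \eqref{eq:Delta2} we get
\[
 \Delta(i,j)\le T\psi(i+j)\big(\one\{i<T\}+\one\{j<T\}\big).
\]
A cycle $\cy$ contains at most $T|\cy|$ ordered pairs of the form
$(y',\sigma^j(y'))$ with $0<j<T$. Since $\kappa_{yz}\le\eps/s$, it follows that
\begin{equation}
\label{eq:split}
 -\int_{e\text{ splits}}D_e\Phi\,\kappa(de)\le\frac{\eps T^2}{s}\,\Phi .
\end{equation}

We turn to the points that merge two cycles. By \eqref{eq:Delta2} we obtain a
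lower bound if we keep only the pairs of cycles with both lengths in $[m,2m)$. For
such a pair $\Delta(i,j)=2ij/T\ge m/2$, and given $\omega$ both cycles are red
with probability at least $\theta_T^{-2}$. Fix a time $t$, and let $n_B$ be the
number of sites of the block $B$ that are occupied at this time by cycles with
lengths in $[m,2m)$. Among these sites, at least $(n_B^2-2mn_B)/2$ unordered pairs
are occupied by two different cycles. We have $\sum_Bn_B=n\mu_m$ and
$\sum_B|B|=n$. The Cauchy--Schwarz inequality therefore gives
\[
 \sum_B\frac{\eps}{|B|}\,\frac{n_B^2-2mn_B}2
 \ge\frac{\eps n}2\Big(\mu_m^2-\frac{2m}s\Big).
\]
Integrating over $t$, we conclude that
\begin{equation}
\label{eq:merge}
 \E\Big[\int_{e\text{ merges}}D_e\Phi\,\kappa(de)\Bigm|\omega\Big]
 \ge\frac{\eps nm}{4\theta_T^2}\Big(\mu_m^2-\frac{2m}s\Big).
\end{equation}

On the right-hand side of \eqref{eq:tool} we use $\psi^2\le\psi$,
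$\min\{\ell,T\}=T\psi(\ell)$ and \eqref{eq:Phi}. Together with \eqref{eq:split}
and \eqref{eq:merge} this yields
\[
 \frac{\eps nm}{4\theta_T^2}\,\E\Big[G\Big(\mu_m^2-\frac{2m}s\Big)\Big]
 \le\frac{An}{\theta_T}\Big(\frac{\eps T^2}s+\sqrt{\eps T}\Big)\E[G]
 +4n\sqrt\delta\,(1+\eps T).
\]
Since $\theta_T\le4A\theta_m$, we arrive at
\begin{equation}
\label{eq:main_ineq}
 \E[G\mu_m^2]\le C\theta_m\Big(\frac ms+\sqrt{\frac{s^a}{\beta m}}\Big)\E[G]
 +C\theta_m^2\sqrt\delta\,\Big(1+\frac{s^a}{\beta m}\Big).
\end{equation}

Let $s_0:=(\beta m^3)^{1/(2+a)}$. For $s=s_0$, both terms in the first bracket of
\eqref{eq:main_ineq} equal $(\beta m^{1-a})^{-1/(2+a)}$. If $s_0<1$, this number
exceeds $1$ and the lemma is trivial. Otherwise we choose $s=\min\{s_0,n\}$, and
the coefficient of $\E[G]$ is then at most $r_m^2$. The choice $G=1$, $\delta=0$
proves the first claim.

For the second claim take $G=(\mu_m-r_m)_+$. One additional point changes $n\mu_m$
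by at most $4m$, so we can use $\delta=4m/n$ for large $n$. As $m$ is fixed, $s$
is bounded, and \eqref{eq:main_ineq} gives
$\E[G^3]\le\E[G(\mu_m^2-r_m^2)]\le o(1)$.\qed

\subsection{Proof of Lemma~\ref{lem:balance}}
\label{sec:proof_balance}

For $s=n$ the partition in (A1) has a single block. We may therefore apply
Theorem~\ref{thm:tool} with $\eps:=\beta n^{-a}$ and $\kappa_{yz}:=\eps/n$ for all
pairs. We take $T:=n$ and
\[
 f(\ell)=\ell\psi(\ell):=p\ell/b-q_p(\ell/b).
\]
Then $\Delta(i,j)=q_p(i/b)\,q_p(j/b)$. The rates $\kappa_{yz}$ are constant, so
counting pairs of sites shows that $\int D_e\Phi\,\kappa(de)$ is equal to
$\eps b^2/(2n)$ times the difference of the two sums in \eqref{eq:balance}.

Put $Q:=\E\int x\,u_n(dx)$. We have
$0\le\psi(\ell)\le(p/b)\min\{1,p\ell/b\}$, and thus, by \eqref{eq:umass},
\[
 \E\sum_{x\in R}\psi(\ell_x)^2=b\,\E\int\psi(by)^2\,u_n(dy)\le\frac{C(p)}b,
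 \qquad
 \E\sum_{x\in R}\ell_x=b^2Q.
\]
Hence \eqref{eq:tool} shows that the absolute value of the expectation in
\eqref{eq:balance} is at most
\begin{equation}
\label{eq:eta}
 C(p)\,\eta\sqrt Q,\qquad\text{where}\quad
 \eta^2:=\frac{n^2}{\eps b^3}=\frac{n^{2+a}}{\beta b^3}
 \le C\beta^{-1}b^{-(2+a)(\gamma_0-\gamma)}.
\end{equation}
In the last step we used \eqref{eq:b} and $(2+a)(1+\gamma_0)=3$.

As $\eta\to0$, it remains to bound $Q$. Take $p=1$ and $G=1$ and average over the
colours. Since $q_1(x)\le\min\{1,x\}$, we obtain from \eqref{eq:eta} and
\eqref{eq:umass}
\[
 \E\int S_1\,du_n\le\E\Big[\Big(\int q_1\,du_n\Big)^2\Big]+C\eta\sqrt Q
 \le A^2+C\eta\sqrt Q.
\]
If $x\ge2$, at least $bx/4$ integers $j$ lie in $[bx/4,3bx/4]$, so that
$S_1(x)\ge q_1(1/2)^2x/4$. By \eqref{eq:umass}, the range $x<2$ contributes at
most $2A$ to $Q$. Thus $Q\le C+C\eta\sqrt Q$, which implies
$Q\le C(1+\eta^2)\le C(1+\beta^{-1})$.\qed

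\section{Limit shape}
\label{sec:shape}

We now assume that the weights are unbounded and determine how the $N$ sites on
long cycles are distributed among the possible lengths. Define the random number
$n^*$ by
\begin{equation}
\label{eq:saddle}
 \sum_{m\ge1}\theta_me^{-m/n^*}=N.
\end{equation}
If $N=0$ we put $n^*=0$, and we read $e^{-x/0}$ as $0$ for $x>0$. Equation
\eqref{eq:saddle} is the saddle point equation for the $N$th coefficient of
$\exp(\sum_m\theta_mz^m/m)$, the generating function that governs $\Pb_\Theta$.
The main result of this paper is the following.

\begin{theorem}
\label{thm:main}
Suppose that \textup{(A1)} and \textup{(A2)} hold and that $\theta_m\to\infty$.
Then, as $n\to\infty$,
\begin{equation}
\label{eq:main}
 \sup_{y>0}\ \frac1n\,\bigg|\sum_{K_n<m\le y}mC_m-\sum_{m\le y}\theta_me^{-m/n^*}\bigg|
 \longrightarrow0\quad\text{in probability}.
\end{equation}
\end{theorem}

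For regularly varying weights the second sum has an explicit limit. The upper
boundary of the Young diagram of $\sigma$ is the function
$w_n(x):=\sum_{m\ge x}C_m$.

\begin{corollary}
\label{cor:shape}
Suppose in addition that $\theta_m$ varies regularly with index $\chi\ge0$, and
let $h>0$. Then both
\begin{align}
 &\sup_{x>0}\bigg|\frac1N\sum_{K_n<m\le xn^*}mC_m
 -\int_0^x\frac{y^{\chi}e^{-y}}{\Gamma(1+\chi)}\,dy\bigg|
 \qquad\text{and}\label{eq:gamma}\\
 &\sup_{x\ge h}\bigg|\frac{n^*}N\,w_n(xn^*)
 -\int_x^\infty\frac{y^{\chi-1}e^{-y}}{\Gamma(1+\chi)}\,dy\bigg|,
 \label{eq:shape}
\end{align}
restricted to the event $\{\nu_n\ge h\}$, tend to zero in probability. On this
event $n^*\sim b\,(\nu_n/\Gamma(1+\chi))^{1/(1+\chi)}$.
\end{corollary}

If $\beta$ is large and $h\le1/2$, the event $\{\nu_n\ge h\}$ has probability
tending to one by \eqref{eq:density}. For logarithmic weights we have $\chi=0$ and
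$n^*\sim N/\log^kn$. Then \eqref{eq:gamma} gives \eqref{eq:intro}, and
\eqref{eq:shape} is the limit shape found in \cite{RoZe18}.

We prove Theorem~\ref{thm:main} by identifying the limit of the measures $u_n$ in
\eqref{eq:u}. We say that $u_n\to u$ if the finite measures $\min\{1,x\}u_n(dx)$
converge weakly on $(0,\infty)$ to $\min\{1,x\}u(dx)$.

\begin{lemma}
\label{lem:limit}
Under the assumptions of Theorem~\ref{thm:main}, the laws of the measures $u_n$
are tight. Every limit in distribution has the form $u(dx)=e^{-x/\xi}\,dx$ with a
random variable $\xi\in[0,\infty)$.
\end{lemma}

The proof of this lemma is postponed to Section~\ref{sec:proof_limit}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every subsequence has a further subsequence along which
\eqref{eq:main} holds. The functions
$\vartheta_n(x):=(b/n)\,\theta_{\lceil bx\rceil}$ are nondecreasing. By (A2) and
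\eqref{eq:b} they satisfy
\begin{equation}
\label{eq:vartheta}
 C^{-1}\min\{1,x\}^\gamma\le\vartheta_n(x)\le C\max\{1,x\}^\gamma .
\end{equation}
By Helly's theorem we may assume that $\vartheta_n\to\vartheta$ at all continuity
points of a positive nondecreasing function $\vartheta$. Consider the measures
\[
 \rho_n:=\frac1n\sum_{m>K_n}mC_m\,\delta_{m/b},\qquad
 \rho_n^\zeta:=\frac1n\sum_{m\ge1}\theta_me^{-m/(b\zeta)}\,\delta_{m/b}
 \quad(\zeta\ge0).
\]
The quantity in \eqref{eq:main} is the uniform distance between the distribution
functions of $\rho_n$ and $\rho_n^{n^*/b}$. Both measures have mass $\nu_n\le1$.

By \eqref{eq:lower} and \eqref{eq:upper}, the laws of $\rho_n$ are tight for weak
convergence on $(0,\infty)$. Using Lemma~\ref{lem:limit} and Skorokhod's
representation, we may therefore assume that, almost surely,
$u_n\to e^{-x/\xi}dx$ and $\rho_n$ converges weakly to a measure $\rho$. On
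$(K_n/b,\infty)$ we have $\rho_n=\vartheta_nu_n$. By monotonicity,
$\vartheta_n(x_n)\to\vartheta(x)$ whenever $x_n$ tends to a continuity point $x$
of $\vartheta$. Since the limit of $u_n$ has no atoms and $K_n/b\to0$, testing
against continuous functions with compact support gives
\[
 \rho(dx)=\vartheta(x)e^{-x/\xi}\,dx,\qquad
 \nu_n\to\int_0^\infty\vartheta(x)e^{-x/\xi}\,dx.
\]

For fixed $\zeta>0$, dominated convergence and \eqref{eq:vartheta} show that
$\rho_n^\zeta$ converges weakly to $\vartheta(x)e^{-x/\zeta}dx$. The mass of this
limit is continuous and strictly increasing in $\zeta\in[0,\infty)$, and the
measures $\rho_n^\zeta$ increase with $\zeta$. It follows first that
$n^*/b\to\xi$, and then that $\rho_n^{n^*/b}\to\rho$. The distribution function of
$\rho$ is continuous, so the distribution functions of $\rho_n$ and
$\rho_n^{n^*/b}$ both converge to it uniformly.
\end{proof}

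\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Now $b\theta_b\sim n$, so that $\vartheta(x)=x^\chi$ in the previous proof. The
measures $\rho_n^{\zeta_n}$ thus converge to $x^\chi e^{-x/\zeta}dx$ whenever
$\zeta_n\to\zeta$, and this limit has mass $\Gamma(1+\chi)\zeta^{1+\chi}$. This
gives the formula for $n^*$, and \eqref{eq:gamma} follows from \eqref{eq:main}. On
the event $\{\nu_n\ge h\}$ we have $K_n<hn^*$ for large $n$. For $x\ge h$, the
number $(n^*/N)\,w_n(xn^*)$ is then the integral of $1/y$ over $[x,\infty)$ with
respect to the empirical distribution in \eqref{eq:gamma}. Integration by parts
yields \eqref{eq:shape}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}
\label{sec:proof_limit}

By \eqref{eq:umass}, the measures $\min\{1,x\}u_n(dx)$ have bounded mass and
uniformly small mass near $0$. By Lemma~\ref{lem:balance}, their expected mass on
$[M,\infty)$ is at most $C(\beta)/M$. This proves tightness. Let $u$ be the limit
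in distribution along a subsequence. Fatou's lemma shows that
\[
 \xi^2:=\int x\,u(dx)<\infty\quad\text{almost surely}.
\]

We first remove the colours from \eqref{eq:balance}. Let $g\ge0$ be continuous
with compact support in $(0,\infty)$, and put
\[
 G:=\exp\Big(-\sum_{\cy\text{ blue}}\frac{x_\cy g(x_\cy)}{\theta_{|\cy|}}\Big),
 \qquad \widetilde G:=\exp\Big(-\int g\,du_n\Big).
\]
The function $G$ is $0$-stable, while $\widetilde G$ depends only on $\omega$. They
satisfy
\[
 0\le G-\widetilde G\le\sum_{\cy\text{ red}}\frac{x_\cy g(x_\cy)}{\theta_{|\cy|}}.
\]
If $g(x_\cy)\ne0$, then $1/\theta_{|\cy|}\le C(g)/\theta_b$ by \eqref{eq:basic}.
Condition on $\omega$ and on the event that one or two given cycles are red. The
other colours remain independent, and so the conditional expectation of
$G-\widetilde G$ is at most
\[
 \frac{C(g)}{\theta_b}\Big(2+\int g\,du_n\Big)\le\frac{C(g)}{\theta_b}.
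\]
This tends to zero, because the weights diverge. Both sums in \eqref{eq:balance}
have bounded expectation, by \eqref{eq:umass} and Lemma~\ref{lem:balance}. We may
thus replace $G$ by $\widetilde G$ in each of their terms and then average over
the colours. The result is
\begin{equation}
\label{eq:uncoloured}
 \E\bigg[\widetilde G\,\Big(\Big(\int q_p\,du_n\Big)^2
 -\sum_\cy\frac{x_\cy^2q_p(x_\cy)^2}{\theta_{|\cy|}^2}-\int S_p\,du_n\Big)\bigg]
 \longrightarrow0.
\end{equation}
By \eqref{eq:basic}, the diagonal sum is at most
$C(p)\theta_b^{-1}\int x\,u_n(dx)$, and can be omitted. Furthermore, $S_p(x)$ is a
Riemann sum of a function with Lipschitz constant $2p$. It therefore differs by at
most $2px/b$ from
\[
 \int_0^xq_p(y)q_p(x-y)\,dy=x+xe^{-px}-\frac2p\,q_p(x).
\]

For a measure $u$ we now define
\[
 \varphi_u(p):=\int q_p\,du,\qquad
 E_u(p):=\varphi_u(p)^2-\varphi_u'(p)+\frac2p\,\varphi_u(p).
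\]
The transform $\varphi_u$ is a familiar device for coagulation--fragmentation
equations, see for instance \cite{DeLiPe17}. With this notation
\eqref{eq:uncoloured} becomes
\[
 \E\Big[\widetilde G\,\Big(E_{u_n}(p)-\int x\,u_n(dx)\Big)\Big]\longrightarrow0 .
\]
We subtract the same relation for $p=1$, which removes the unbounded integral.
The map $u\mapsto E_u(p)$ is continuous, and it is bounded on the measures
satisfying \eqref{eq:umass}. Passing to the limit, we get
\[
 \E\Big[e^{-\int g\,du}\big(E_u(p)-E_u(1)\big)\Big]=0 .
\]
This holds for all $g$, and Laplace functionals determine the law of a random
measure. Hence $E_u(p)=E_u(1)$ almost surely, and by continuity this holds for all
$p>0$ simultaneously. As $p\to0$, both $\varphi_u'(p)$ and $\varphi_u(p)/p$ tend
to $\xi^2$. The constant value of $E_u$ is therefore $\xi^2$, and
$\varphi=\varphi_u$ solves the Riccati equation
\begin{equation}
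\label{eq:riccati}
 \varphi'(p)=\varphi(p)^2+\frac2p\,\varphi(p)-\xi^2\qquad(p>0).
\end{equation}

The measure $e^{-x/\xi}dx$ has the transform $\varphi_0(p)=\xi^2p/(1+\xi p)$, which
also solves \eqref{eq:riccati}. The difference $z:=\varphi-\varphi_0$ satisfies
$z'=(\varphi+\varphi_0+2/p)\,z$. Since $\varphi,\varphi_0\ge0$, this implies
$|z(p')|\ge|z(p)|\,(p'/p)^2$ for $p'\ge p$. On the other hand, both transforms lie
between $0$ and $\xi^2p'$ at $p'$. Letting $p'\to\infty$ gives $z=0$. Finally,
$\varphi'$ is the Laplace transform of $x\,u(dx)$, and so
$u(dx)=e^{-x/\xi}dx$.\qed

\section{Bounded weights}
\label{sec:PD}

It remains to treat the weights with a finite limit. Then $b$ has order $n$, and
the long cycles are macroscopic by Theorem~\ref{thm:scale}. Let $X^n$ be the
sequence of all cycle lengths divided by $n$, in decreasing order and followed by
zeros. It takes values in
\[
 \nabla:=\Big\{y=(y_1,y_2,\dots):\ y_1\ge y_2\ge\dots\ge0,\quad
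 |y|:=\sum_iy_i\le1\Big\},
\]
which is compact in the product topology.

\begin{theorem}
\label{thm:PD}
Suppose that \textup{(A1)} and \textup{(A2)} hold and that
$\theta_m\to\theta<\infty$. Then every subsequential limit in distribution of
$(\nu_n,X^n)$ has the form $(\nu,\nu P)$, where $P$ has the law $\PD(\theta)$ and
is independent of $\nu$.
\end{theorem}

We need two known facts. Define a Markov kernel $\mathcal K$ on $\nabla$ as
follows. For each ordered pair $i\neq j$, the parts $y_i$ and $y_j$ are merged with
probability $y_iy_j$. The part $y_i$ is split at a uniform position with
probability $y_i^2$. With the remaining probability $1-|y|^2$ nothing happens.
Diaconis, Mayer-Wolf, Zeitouni and Zerner \cite{DMZZ04} proved that $\PD(1)$ is the
only invariant probability measure of $\mathcal K$ on $\{|y|=1\}$.

Next, let $P\in\nabla$ be random with $|P|=1$. Draw $k$ indices independently
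according to $P$, and partition $\{1,\dots,k\}$ according to which draws coincide.
Then $P$ has the law $\PD(\theta)$ if and only if, for every $k$, the probability
of a partition with block sizes $k_1,\dots,k_j$ is proportional to
$\theta^j\prod_i(k_i-1)!$. This is the Ewens sampling formula combined with
Kingman's correspondence, see \cite[Chapters~2 and~3]{Pi06}.

\begin{proof}[Proof of Theorem~\ref{thm:PD}]
Let $Y^n\in\nabla$ be defined like $X^n$, but from the red cycles only. Let
$\nu_n'$ be the density of the sites on blue cycles longer than $K_n$. Suppose
that $X^n\to X$ in distribution along a subsequence. By \eqref{eq:lower}, the
expected density of the sites on cycles with lengths in $(K_n,hn]$ tends to zero
as first $n\to\infty$ and then $h\to0$. Consequently
\[
 (X^n,\nu_n,Y^n,\nu_n')\longrightarrow(X,\nu,Y,\nu')\quad\text{in distribution},
\]
where $\nu=|X|$, the sequence $Y$ is obtained by keeping each part of $X$
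independently with probability $1/\theta$, and $\nu'=\nu-|Y|$.

Let $\Psi$ be a polynomial in the power sums $\sum_iy_i^j$, $j\ge2$. Such functions
are continuous and separate the points of $\nabla$, so they are dense in
$C(\nabla)$. A merge changes each power sum by a polynomial divisible by $y_iy_j$,
and hence $\mathcal K\Psi-\Psi$ is a function of the same type.

As in Section~\ref{sec:proof_balance}, put $\eps=\beta n^{-a}$ and
$\kappa_{yz}=\eps/n$. Counting pairs of sites, and replacing the sum over the
splitting positions by an integral, we find
\[
 \int D_e\Psi(Y^n)\,\kappa(de)
 =\frac{\eps n}2\Big((\mathcal K\Psi-\Psi)(Y^n)+O(1/n)\Big).
\]
We apply Lemma~\ref{lem:parts} with $v(e)=\kappa_{yz}/J_{yz}$, $F=\Psi(Y^n)$ and
$G=g(\nu_n')$, where $g:[0,1]\to[0,1]$ is continuous. Here $\delta=0$ and
$\int v\,d\lambda\le\eps n/2$. Since $\eps n=\beta n^{1-a}\to\infty$, we obtain in
the limit
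\[
 \E\big[g(\nu')\,(\mathcal K\Psi-\Psi)(Y)\big]=0.
\]
The conditional law of $Y$ given $\nu'$ is thus invariant under $\mathcal K$. As
$\mathcal K$ preserves $|y|$, the same is true given both $\nu'$ and $|Y|$, that
is, given $\nu$ and $|Y|$. On $\{|y|=r\}$ with $r>0$, the kernel $\mathcal K$ is a
lazy, rescaled copy of the kernel on $\{|y|=1\}$. By \cite{DMZZ04}, the sequence
$Y/|Y|$ therefore has the conditional law $\PD(1)$ whenever $|Y|>0$.

On $\{\nu>0\}$ we now draw $k$ indices according to $X/\nu$ and let $\Pi$ be the
resulting partition. Let $\pi$ be a partition with block sizes $k_1,\dots,k_j$. We
compute in two ways the conditional probability that $\Pi=\pi$ and that all parts
drawn are kept in $Y$. This gives
\[
 \theta^{-j}\,\Pb[\Pi=\pi\mid\nu]
 =\E\big[(|Y|/\nu)^k\bigm|\nu\big]\ \frac1{k!}\prod_{i=1}^j(k_i-1)!.
\]
The expectation on the right does not depend on $\pi$. Given $\nu$, the sequence
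$X/\nu$ thus has the law $\PD(\theta)$. On $\{\nu=0\}$ we have $X=0$, and there is
nothing to prove.
\end{proof}

\begin{remark}
For $\theta_m\equiv2$, T\'oth's formula \cite{To93} identifies the spin correlation
$\langle S^3_xS^3_y\rangle$ of the Heisenberg ferromagnet with one quarter of the
probability that $x$ and $y$ lie on the same cycle. Theorem~\ref{thm:PD} gives
$n^{-2}\sum_{x,y}\langle S^3_xS^3_y\rangle=\E[\nu_n^2]/12+o(1)$. By
\eqref{eq:density}, the ferromagnet with couplings \eqref{eq:torus} has long-range
order at low temperature in every dimension.
\end{remark}

\begin{remark}
Under (A1) and (A2), and for large $\beta$, macroscopic cycles occur if and only
if the weights are bounded. The bound on the ratios in (A2) cannot be replaced by
a bound on the size of the weights, even for $\Pb_\Theta$. Indeed, start from
nondecreasing weights that are eventually equal to some $\theta\ge1$. By
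Theorem~\ref{thm:PD} there is $p=p(\theta)\in(0,1/2]$ such that, for large $n$, a
cycle longer than $n/2$ exists with probability at least $p$. There is at most one
such cycle, so dividing all $\theta_m$ with $m>n/2$ by $p$ raises this probability
to at least $1/2$. Repeat this step along a sufficiently sparse sequence of values
of $n$. The resulting weights are nondecreasing and diverge as slowly as we wish,
but they produce macroscopic cycles along that sequence.
\end{remark}

\end{document}
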